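\documentclass[leqno,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[version=4]{mhchem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\k}{\kappa}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A classification of robust singular perturbation reductions\\ of chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
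\maketitle

\begin{abstract}
We consider mass-action systems whose rate parameters and concentrations are spread over arbitrarily many orders of magnitude, and ask which reductions of dimension they admit. For any reaction network and any scaling, we give a necessary and sufficient condition for the singular limit to be robust against small relative errors. Every robust limit is a Tikhonov-Fenichel reduction, and the reduced system belongs to a finite list, indexed by the non-zero minors of the stoichiometric matrix. The condition can often be read off from the graph: A scaling splits the network into layers, and if these have deficiency zero, then a robust reduction exists precisely when they are weakly reversible. For complex-balanced networks we determine all relaxation rates up to constant factors, and we obtain an explicit small parameter for each dimension. Near equilibrium, it bounds the relative error of every concentration for all times after the initial transient. The constants depend neither on the rate parameters nor on the total amounts.
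\end{abstract}

\section{Introduction}

Mass-action models of chemical reaction networks tend to have many variables, and their rate parameters and concentrations typically differ by many orders of magnitude. In practice such a model is replaced by a smaller one, by declaring some species to be in quasi-steady state or some reactions to be in equilibrium. The theorems of Tikhonov \cite{tikh} and Fenichel \cite{fen} justify this step once slow and fast variables and a small parameter have been found, and a stability condition has been verified. Three questions remain. Which reductions does a network admit? Which structural properties make them valid? And which quantity controls the error?

Heineken et al.\ \cite{hta} answered such questions for the Michaelis-Menten system by scaling concentrations. Goeke et al.\ \cite{gwz} introduced Tikhonov-Fenichel parameter values (TFPVs), from which singular perturbations emanate, and computed them for small networks by elimination theory. Feliu, Walcher and Wiuf \cite{fww} set out to explain these values by the structure of the network. They showed that complex-balanced subnetworks of smaller dimension yield TFPVs, and they studied the removal of species. For the combination of both mechanisms, called a partial scaling, they left necessary as well as sufficient conditions open \cite[Section 4.4]{fww}. Further structural results concern fast complex-balanced or detailed balanced reactions with unscaled concentrations \cite{bothe,fkw,mps}, and species that enter the equations linearly \cite{cw,flww}.

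Scalings with many orders of magnitude have been studied by tropical methods \cite{rvg}. Kruff et al.\ \cite{kruff} test a given scaling algorithmically for a sufficient hyperbolicity condition, and Desoeuvres et al.\ \cite{des} use approximate conservation laws to treat cases in which this test fails. For first order networks, Gorban and Radulescu \cite{gr} express the relaxation rates by limiting steps. For non-linear networks, Eilertsen, Schnell and Walcher \cite{esw} derive small parameters from the characteristic polynomial near a given TFPV. They point out that one really wants a parameter that bounds the error, and that such bounds appear to require a separate analysis of each system.

In the present paper we address the three questions with no restriction on the number or the sizes of the scales. There are three main results.

\begin{itemize}
\item Theorem \ref{thm:main} concerns arbitrary networks. We call a scaling robust if small relative errors in the initial values and the rate parameters cause comparably small relative errors in the concentrations. We characterize robustness by finitely many equations and Hurwitz conditions, and show that it implies a Tikhonov-Fenichel reduction. The reduced system always has the same form: $k$ species are in quasi-steady state, and the conservation laws of $k$ reactions serve as slow variables. These species and reactions index a non-zero minor of the stoichiometric matrix, which is found by one Gaussian elimination.
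\item Theorem \ref{thm:cb} concerns complex-balanced networks, which include all networks with detailed balance. Up to a constant factor, each relaxation rate is the quotient of one equilibrium flux and one equilibrium concentration. The ratio $\eps_k$ of consecutive quotients is the small parameter for the elimination of $k$ variables. Its smallness is necessary, and it bounds the relative error on an infinite time interval. All constants, including the size of the admissible neighborhood of the equilibrium, depend on the network alone.
\item Theorem \ref{thm:layers} is a deficiency zero theorem for scalings. It gives a graphical criterion for robustness that holds along the whole critical manifold, and it applies to irreversible networks far from equilibrium. It covers partial scalings, and it contains the TFPVs of \cite[Theorems 3.11 and 3.12]{fww} as the case of two orders of magnitude.
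\end{itemize}
As in the definition of a TFPV, initial values are taken near the critical manifold.

Several ingredients have precedents. The chain of Hurwitz conditions is the classical sufficient condition for systems that are given in standard form with several small parameters \cite{tikh,hopp,ct,kruff}. Lou, Willsky and Verghese \cite{lwv} combine it with the Smith normal form for linear systems. Our point is that mass-action systems always have suitable coordinates, and that in these the condition is also necessary. The elimination is a variant of complete pivoting for diagonally scaled matrices \cite{demmel}. Pairs of fast species and fast reactions are familiar from computational singular perturbation \cite{goussis}. In stochastic models, scaled linear combinations of species appear in \cite{kk}, and the deficiency of a fast subnetwork with abundant species deleted appears in \cite{ack}. Our main estimate, Lemma \ref{lem:res}, is a non-symmetric version of the bound of Stewart \cite{stewart} and Todd \cite{todd} for weighted projections.

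\medskip
Section \ref{sec:prelim} fixes the terminology and provides versions of the theorems of Tikhonov and Fenichel that are uniform in the fast time scales. Section \ref{sec:general} contains the classification, Section \ref{sec:cb} treats complex-balanced networks, and Section \ref{sec:layers} gives the graphical criterion. The reversible Michaelis-Menten system, the futile cycle and a radical chain serve as examples.

\section{Preliminaries}\label{sec:prelim}

Norms are Euclidean, $e_1,\dots,e_n$ is the standard basis of $\R^n$, and $\one=(1,\dots,1)^\top$. For a matrix $B$ with columns $y_r\in\mathbb N_0^n$, we let $x^B$ be the vector of the monomials $x^{y_r}$. The submatrix of $N$ with rows $I$ and columns $R$ is $N_{I,R}$. A square matrix is \emph{Hurwitz} if all its eigenvalues have negative real part. We write $a\lesssim b$ if $a\le Kb$ with a constant $K$ whose dependence is stated in the context, and $a\asymp b$ if $a\lesssim b\lesssim a$.

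\subsection{Reaction networks}\label{sec:crn}

A \emph{reaction network} $G$ with species $X_1,\dots,X_n$ is a finite digraph whose nodes, the \emph{complexes}, are vectors in $\mathbb N_0^n$. Its edges $y_r\to y_r'$, $1\le r\le m$, are the \emph{reactions}. We permit parallel edges, but no loops. Put $\nu_r=y_r'-y_r$, and let $B$ and $N$ have the columns $y_r$ and $\nu_r$, respectively. With rate parameters $\k\in\R^m_{>0}$, the mass-action system is
\begin{equation}\label{eq:ode}
\dot x=h(x):=N\diag(\k)\,x^B .
\end{equation}
Throughout, $d$ is the rank of the stoichiometric matrix $N$. The sets $(x+\operatorname{im}N)\cap\R^n_{\ge0}$ are the \emph{stoichiometric compatibility classes} (SCCs). The network is \emph{weakly reversible} if its connected components are strongly connected. Its \emph{deficiency} is the number of complexes, minus the number of connected components, minus $d$.

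A \emph{circulation} on a digraph is a positive labelling of the edges for which inflow equals outflow at every node. It is a positive combination of indicator vectors of directed cycles, so its existence implies weak reversibility. Conversely, given positive edge labels on a strongly connected digraph, there is a positive function on the nodes such that multiplying each label by the value at the source of its edge gives a circulation. This function is unique up to a factor, and it is given by the Matrix-Tree theorem.

A point $c\in\R^n_{>0}$ is a \emph{complex-balanced equilibrium} if $(\k_rc^{y_r})_r$ is a circulation. If one exists, then every SCC that meets $\R^n_{>0}$ contains exactly one. For weakly reversible networks of deficiency zero this is the case for all $\k$. See \cite{hj,feinberg} for these facts.

\subsection{Scalings and reduced systems}

Let $c\in\R^n_{>0}$ be any vector of reference concentrations, with associated \emph{fluxes} $\varphi_r=\k_rc^{y_r}$. Put $C=\diag(c)$ and $\Phi=\diag(\varphi)$. In the relative concentrations $u=C^{-1}x$, system \eqref{eq:ode} reads
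\begin{equation}\label{eq:scaled}
\dot u=Wu^B,\qquad W=C^{-1}N\Phi .
\end{equation}

A \emph{scaling} is an arbitrary sequence of pairs $(\k,c)$ of positive vectors. Its index $p$ is mostly suppressed, and limits refer to $p\to\infty$. Time is the slow time, since a change of its unit can be absorbed in $\k$. For example, the perturbation of a parameter value $\widehat\k\in\R^m_{\ge0}$ corresponds to
\begin{equation}\label{eq:tfpv}
\k=\widehat\k/\eps+\k',\qquad c=\one,\qquad \eps\to0,
\end{equation}
with fixed $\k'\in\R^m_{>0}$. In a partial scaling some $c_i$ are also equal to $\eps$, and in a tropical scaling all $\k_r$ and $c_i$ are multiples of powers of $\eps$.

The following requirement on a singular limit makes no reference to slow variables, manifolds or eigenvalues.

\begin{definition}\label{def:robust}
A scaling is \emph{robust at} $u_*\in\R^n_{>0}$ if there are $K,\delta>0$ and a sequence $\eta_p\to0$ such that the following holds for all large $p$. If $\rho\colon[0,t]\to\R^m$ is continuous, $u$ solves $\dot u=W\diag(\rho)u^B$ on $[0,t]$, and
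\[
D:=\norm{u(0)-u_*}+\max\norm{\rho-\one}+t\le\delta,
\]
then $\norm{u(t)-u_*}\le KD+\eta_p$.
\end{definition}

Thus no concentration jumps away from its reference value, even if the rate parameters fluctuate by a small percentage. Next we describe the candidates for reduced systems.

\begin{definition}
Let $I$ be a set of $k$ species and $R$ a set of $k$ reactions with $\det N_{I,R}\neq0$. The \emph{reduced system of} $(I,R)$ is
\begin{equation}\label{eq:red}
h_i(x)=0\quad(i\in I),\qquad \dot x-h(x)\in S_R:=\spn\{\nu_r\mid r\in R\}.
\end{equation}
\end{definition}

The first condition is the quasi-steady state assumption for $I$. The second says that every linear form which is conserved by the reactions in $R$ keeps its original differential equation. Solutions of \eqref{eq:red} and of similar systems are understood to be $C^1$.

\subsection{Slow-fast systems with many fast time scales}

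We consider systems
\begin{equation}\label{eq:sf}
\dot f=\Omega\,g(v),\qquad \dot s=H(v),\qquad v=(f,s),\quad f\in\R^k,
\end{equation}
where $\Omega$ is a positive diagonal matrix with smallest entry $1/\eps$. Its other entries are unrestricted. We assume that $g$ and $H$ are polynomial, and that their degrees, their coefficients and the dimension are bounded by a number $M\geq1$. Constants in this subsection depend only on $M$, and in Lemma \ref{lem:track} also on $T$. For a $k\times k$ matrix $A$ put
\[
\chi(A,\Omega)=\sup_{\re\lambda\ge0}\norm{(\lambda\Omega^{-1}-A)^{-1}},
\]
with value $\infty$ if some inverse does not exist. Being an infimum of smallest singular values, $1/\chi$ satisfies
\begin{equation}\label{eq:lip}
|\chi(A,\Omega)^{-1}-\chi(A',\Omega)^{-1}|\le\norm{A-A'} .
\end{equation}

The first lemma is a form of the comparison between peak gain and frequency gain in control theory \cite{bd}. We include a proof, which uses the variation of rational functions as in \cite{lt}.

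\begin{lemma}\label{lem:kernel}
Assume $\norm A\le M$ and $\chi(A,\Omega)\le M$, and let $\alpha=1/(4M)$. Then
\[
\int_0^\infty e^{2\alpha t/\eps}\norm{e^{t\Omega A}\Omega}\,dt\lesssim1,\qquad \norm{e^{t\Omega A}}\lesssim e^{-2\alpha t/\eps}\quad(t\geq0).
\]
\end{lemma}

\begin{proof}
Put $A'=A+(2\alpha/\eps)\Omega^{-1}$, so that $e^{t\Omega A'}=e^{2\alpha t/\eps}e^{t\Omega A}$. By \eqref{eq:lip}, the function
\[
F(\lambda)=(\lambda\Omega^{-1}-A')^{-1}=(\lambda-\Omega A')^{-1}\Omega
\]
is bounded by $2M$ for $\re\lambda\ge0$. Hence $\lambda\Omega^{-1}F(\lambda)=\Id+A'F(\lambda)$ is bounded there as well. Replacing $\lambda$ by $e^{i\theta}\lambda$ multiplies $\lambda\Omega^{-1}-A'$ on the left by $\Id+(e^{i\theta}-1)\lambda\Omega^{-1}F(\lambda)$. Therefore $\norm F\le4M$ on a closed sector $|\arg\lambda|\le\pi/2+\theta_0$, where $\theta_0\in(0,\pi/2)$ depends only on $M$.

On a ray from $0$ in this sector, the real and imaginary parts of the entries of $F$ are rational functions of degree at most $2k$. Each is constant or takes every value at most $2k$ times, so the variation of $F$ along the ray is $\lesssim1$. For $\mu\neq0$ in the sector we have $\partial_\theta F(\mu^\theta\tau)=(\log\mu)\,\tau\,\partial_\tau F(\mu^\theta\tau)$. Integration over $0\le\theta\le1$ gives
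\[
\int_0^\infty\norm{F(\mu\tau)-F(\tau)}\,\frac{d\tau}\tau\lesssim|\log\mu| .
\]
Let $\Gamma$ be the boundary of the sector. By Cauchy's formula and $\int_\Gamma e^\mu d\mu=0$,
\[
e^{t\Omega A'}\Omega=\frac1{2\pi i\,t}\int_\Gamma e^\mu\big(F(\mu/t)-F(1/t)\big)\,d\mu .
\]
The first assertion follows because $\int_\Gamma|e^\mu\log\mu|\,|d\mu|<\infty$. The second follows from $e^{t\Omega A}=-\int_t^\infty e^{\tau\Omega A}\Omega A\,d\tau$.
\end{proof}

\begin{lemma}\label{lem:track}
Given $T>0$, there are $\alpha,\delta>0$ with the following property. Let $\bar v=(\bar f,\bar s)$ be a $C^1$ curve on $[0,T']$, $T'\le T$, along which $\norm{\bar v}$, $\norm{\dot{\bar v}}$ and $\chi(D_fg(\bar v),\Omega)$ are at most $M$. Let $v$ solve
\[
\dot f=\Omega\,(g(v)+\zeta_1),\qquad\dot s=H(v)+\zeta_2,
\]
where $\zeta=\zeta(t,v)$ is continuous, and put $a_0=\norm{f(0)-\bar f(0)}$. Let $\eta>0$ be an upper bound for
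\[
\norm\zeta,\qquad\norm{g(\bar v)},\qquad\eps\norm{\dot{\bar f}},\qquad\eps a_0,\qquad\Big\lVert s(0)+\int_0^tH(\bar v)\,d\tau-\bar s(t)\Big\rVert
\]
on the set where $0\le t\le T'$ and $\norm{v-\bar v(t)}\le1$. If $\eps,\eta,a_0\le\delta$, then $v$ exists on $[0,T']$ and
\[
\norm{v(t)-\bar v(t)}\lesssim\eta+a_0e^{-\alpha t/\eps}.
\]
\end{lemma}

\begin{proof}
Take $\alpha$ from Lemma \ref{lem:kernel}, applied to the matrices $D_fg(\bar v(t))$. Put $w=f-\bar f$ and
\[
\psi(t)=a_0e^{-\alpha t/\eps}+\beta\eta e^{\beta t}.
\]
Suppose that $\norm w\le X\psi$ and $\norm{v-\bar v}\le1$ on $[0,t]$. The numbers $X,\beta\ge1$ will be chosen below, and implied constants do not depend on them. For $\tau\le t$, Gronwall's inequality gives
\begin{equation}\label{eq:gron}
\norm{s(\tau)-\bar s(\tau)}\lesssim\eta+\int_0^\tau\norm w\lesssim X\eta e^{\beta\tau}\le X\psi(\tau)/\beta .
\end{equation}
Freeze $A=D_fg(\bar v(t))$ and write $\dot w=\Omega(Aw+\varrho)$ on $[0,t]$, with $\varrho=g(v)+\zeta_1-\Omega^{-1}\dot{\bar f}-Aw$. Taylor's formula yields
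\[
\norm{\varrho(\tau)}\lesssim\eta+\norm{s-\bar s}+(\norm w+t-\tau)\norm w\lesssim X\psi(\tau)\big(\beta^{-1}+X\max\psi+t-\tau\big).
\]
Moreover $\psi(\tau)\le e^{\alpha(t-\tau)/\eps}\psi(t)$ and $t-\tau\le(\eps/\alpha)e^{\alpha(t-\tau)/\eps}$. Variation of constants and Lemma \ref{lem:kernel} now give
\[
\norm{w(t)}\le K_0\,\psi(t)\big(1+X(\beta^{-1}+X\max\psi+\eps)\big)
\]
with a constant $K_0\ge1$. Choose $X=3K_0$ and $\beta=2X$. For small $\delta$ we obtain $\norm{w(t)}\le2K_0\psi(t)<X\psi(t)$, and also $\norm{v(t)-\bar v(t)}<1$ by \eqref{eq:gron}. By continuity, both suppositions hold on all of $[0,T']$.
\end{proof}

\begin{lemma}\label{lem:mfd}
There are $\alpha,\delta>0$ with the following property. Assume that $\eps\le\delta$, that $g(v_*)=0$, and that $\norm{v_*}$ and $\chi(D_fg(v_*),\Omega)$ are at most $M$. Then there are maps $\Psi_0,\Psi$ with Lipschitz constants $\lesssim1$ and $\sup\norm{\Psi-\Psi_0}\lesssim\eps$ such that, in the ball $\norm{v-v_*}<\delta$, the zero set of $g$ is given by $f=\Psi_0(s)$ and the set $f=\Psi(s)$ is locally invariant for \eqref{eq:sf}. Every solution satisfies $\norm{f(t)-\Psi(s(t))}\lesssim e^{-\alpha t/\eps}$ as long as it stays in the ball.
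\end{lemma}

\begin{proof}
We use the Lyapunov-Perron method. Let $v_*=0$ and write $g=Af+A's+\widehat g(v)$, with $\widehat g$ of order two. Compose $\widehat g$ and $H$ with the radial retraction onto the ball. Then $\widehat g$ has Lipschitz constant $\lesssim\delta$, and $H$ is bounded and Lipschitz. Since $\norm{A^{-1}}\le M$, the contraction principle gives $\Psi_0$.

With $\alpha$ from Lemma \ref{lem:kernel}, give continuous curves the norm $\sup_te^{\alpha t/\eps}(\norm{f(t)}+\beta\norm{s(t)})$. On $(-\infty,0]$ consider the equations
\[
f(t)=\int_{-\infty}^te^{(t-\tau)\Omega A}\Omega\,\big(A's+\widehat g(v)\big)\,d\tau,\qquad s(t)=s_0-\int_t^0H(v)\,d\tau .
\]
By Lemma \ref{lem:kernel}, they describe the solutions of finite norm with $s(0)=s_0$, and their right-hand side has Lipschitz constant $\lesssim\beta^{-1}+\delta+\beta\eps$. Choose first $\beta$ and then $\delta$ to make this constant at most $1/2$. The fixed point defines a Lipschitz map $\Psi(s_0)=f(0)$. Its graph consists of the points whose backward orbit has finite norm, hence it is invariant. The constant curve $v_0=(\Psi_0(s_0),s_0)$ is mapped to $v_0+(0,tH(v_0))$, so it is moved by $\lesssim\eps$. This gives $\norm{\Psi-\Psi_0}\lesssim\eps$.

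Finally let $v$ be a forward solution that starts in the ball, extended by the constant $v(0)$ to $t<0$. Then $v+w$ is a solution on $\R$ if
\[
\dot w_f=\Omega\big(g(v+w)-g(v)+1_{t<0}\,g(v(0))\big),\qquad\dot w_s=H(v+w)-H(v)+1_{t<0}\,H(v(0)).
\]
Integrate the first equation from $-\infty$ as above, and the second from $+\infty$. The same contraction estimate gives a solution $w$ of norm $\lesssim1$ on $\R$. Then $v+w$ lies on the graph of $\Psi$, and $\norm{w(t)}\lesssim e^{-\alpha t/\eps}$.
\end{proof}

\section{Reductions of general reaction networks}\label{sec:general}

\subsection{A normal form}

Given positive vectors $c$ and $\varphi$, we perform Gaussian elimination on $N^{(1)}=N$. In step $j$, choose the position $(i_j,r_j)$ of a non-zero entry of $N^{(j)}$ for which $\varphi_r/c_i$ is maximal, and put
\[
\omega_j=\varphi_{r_j}/c_{i_j}.
\]
Let $a_j$ be column $r_j$ of $N^{(j)}$ divided by the pivot, let $b_j$ be row $i_j$ of $N^{(j)}$, and put $N^{(j+1)}=N^{(j)}-a_jb_j$. After $d$ steps we have $N=\sum_ja_jb_j$. The parameters enter only through the choice of the pivots, so only finitely many $a_j$ and $b_j$ occur for a given network. We write
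\[
I_k=\{i_1,\dots,i_k\},\qquad R_k=\{r_1,\dots,r_k\},\qquad\Omega_k=\diag(\omega_1,\dots,\omega_k).
\]
Up to sign, $\det N_{I_k,R_k}$ is the product of the first $k$ pivots, hence it is non-zero. Put $\Delta_0=1$ and
\begin{equation}\label{eq:Delta}
\Delta_k=\max\Big\{\prod_{r\in R}\varphi_r\Big/\prod_{i\in I}c_i\ \Big|\ |I|=|R|=k,\ \det N_{I,R}\ne0\Big\}.
\end{equation}

\begin{proposition}\label{prop:nf}
There are an invertible $n\times n$ matrix $P$ and a $d\times m$ matrix $Q$ with right inverse $Q^+$, such that $P$, $P^{-1}$, $Q$ and $Q^+$ are bounded in terms of $N$ alone, and the following hold.
\begin{enumerate}[(a)]
\item $W=P_d\Omega_dQ$, where $P_d$ consists of the first $d$ columns of $P$. Thus $v=P^{-1}u$ transforms \eqref{eq:scaled} into
\begin{equation}\label{eq:nf}
\dot v_j=\omega_j\,(Qu^B)_j\quad(j\le d),\qquad\dot v_j=0\quad(j>d).
\end{equation}
\item If the first $k$ equations are replaced by $(Qu^B)_j=0$, one obtains the reduced system of $(I_k,R_k)$. The first $k$ columns of $CP$ span $S_{R_k}$.
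\item $\omega_1\ge\dots\ge\omega_d$, and $\omega_k=\Delta_k/\Delta_{k-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Number the remaining species $i_{d+1},\dots,i_n$ and put $a_j=e_{i_j}$ for $j>d$. Let $P$ have the columns $c_{i_j}C^{-1}a_j$, and let $Q$ have the rows $b_j\Phi/\varphi_{r_j}$. Then (a) holds. By the choice of the pivot, $(a_j)_i\ne0$ implies $c_{i_j}\le c_i$, and $(b_j)_r\ne0$ implies $\varphi_r\le\varphi_{r_j}$. Hence $P$ and $Q$ are bounded. With its rows in the order $i_1,\dots,i_n$, the matrix $P$ is triangular with unit diagonal. The columns $r_1,\dots,r_d$ of $Q$ form a triangular matrix with the pivots on the diagonal. This gives bounded $P^{-1}$ and $Q^+$.

(b) By construction, $b_1,\dots,b_k$ span the same space as the rows $I_k$ of $N$, and $a_1,\dots,a_k$ span $S_{R_k}$. The first fact identifies the algebraic equations, and the second identifies the differential equations.

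(c) Let $N^{(j+1)}_{ir}\ne0$. Either $N^{(j)}_{ir}\neq0$, and then $\varphi_r/c_i\le\omega_j$. Or else $N^{(j)}_{ir_j}$ and $N^{(j)}_{i_jr}$ are non-zero, and then $\varphi_r/c_i=(\varphi_r/c_{i_j})(\varphi_{r_j}/c_i)/\omega_j\le\omega_j$. Thus $\omega_{j+1}\le\omega_j$. By (a) and the Cauchy-Binet formula, all $k\times k$ minors of $W$ have modulus at most $K\omega_1\cdots\omega_k$, with $K$ depending only on $N$. Since $N$ has integer entries,
\[
\omega_1\cdots\omega_k\le\Delta_k\le K\omega_1\cdots\omega_k .
\]
Raising all $c_i$ and $\varphi_r$ to the same positive power does not affect the choice of the pivots. Letting this power tend to infinity, we may replace $K$ by $1$.
\end{proof}

\subsection{A characterization of robust scalings}

We call a scaling \emph{regular} if the pivot positions do not depend on $p$, and every Laurent monomial in the $c_i$ and $\varphi_r$ converges in $[0,\infty]$. Every scaling has a regular subsequence, so nothing is lost by this assumption.

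Fix a regular scaling, and let $k$ be the number of indices $j$ with $\omega_j\to\infty$. We assume $k\ge1$, since otherwise the perturbation is not singular. Put $f=(v_1,\dots,v_k)$ and $s=(v_{k+1},\dots,v_n)$. Then \eqref{eq:nf} has the form \eqref{eq:sf} with $\Omega=\Omega_k$ and $\eps=1/\omega_k$. Moreover $P,Q,g,H$ converge to limits $\bar P,\bar Q,\bar g,\bar H$, and $\bar P$ and $\bar Q$ have full rank. We call
\begin{equation}\label{eq:limit}
0=\bar g(v),\qquad\dot s=\bar H(v),\qquad u=\bar Pv,
\end{equation}
the \emph{limit system}, and $Z=\{u\in\R^n_{>0}\mid\bar g(\bar P^{-1}u)=0\}$ the \emph{critical variety}.

Partition $\{1,\dots,k\}$ into consecutive \emph{blocks} on which the $\omega_j$ have the same order of magnitude. Let $\omega^{(b)}$ be the first $\omega_j$ in block $b$, and let $D_b$ be the diagonal matrix of the limits of $\omega_j/\omega^{(b)}$ on this block. At a point of $Z$, put $A=D_f\bar g$. Let $A^{[b]}$ be the principal submatrix on the first $b$ blocks, and let $\Sigma_b$ be the Schur complement of $A^{[b-1]}$ in $A^{[b]}$, with $\Sigma_1=A^{[1]}$.

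\begin{definition}
A point of $Z$ is \emph{attracting} if all the matrices $D_1\Sigma_1,D_2\Sigma_2,\dots$ are Hurwitz. (These conditions successively ensure that the next Schur complement exists.)
\end{definition}

\begin{lemma}\label{lem:alt}
At an attracting point, $\limsup\chi(A,\Omega_k)<\infty$. At any other point of $Z$ there are $\lambda_p\in\mathbb C$ and $z_p\in\mathbb C^k$ with
\begin{equation}\label{eq:quasi}
\re\lambda_p\to\infty,\qquad z_p\to z\ne0,\qquad(\lambda_p\Omega_k^{-1}-A)z_p\to0 .
\end{equation}
\end{lemma}

\begin{proof}
If $A^{[b-1]}$ is invertible, then $\mu$ is an eigenvalue of $D_b\Sigma_b$ if and only if
\begin{equation}\label{eq:pencil}
\diag(0,\mu D_b^{-1})-A^{[b]}
\end{equation}
is singular. Suppose that $\limsup\chi(A,\Omega_k)=\infty$. Along a subsequence there are unit vectors $z_p\to z$ and numbers $\lambda_p$ with $\re\lambda_p\ge0$, such that $(\lambda_p\Omega_k^{-1}-A)z_p\to0$ and every $\lambda_p/\omega_j$ converges in $\mathbb C\cup\{\infty\}$. If this limit is infinite, then $z_j=0$. So there is a last block $b$ with finite limits. Let $\mu=\lim\lambda_p/\omega^{(b)}$. On earlier blocks the limits are zero. Hence $z$ gives a non-zero kernel vector of \eqref{eq:pencil} with $\re\mu\geq0$, and the point is not attracting.

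Conversely, let $b$ be the first block for which $D_b\Sigma_b$ has an eigenvalue $\mu$ with $\re\mu\ge0$. Let $z$ be a non-zero kernel vector of \eqref{eq:pencil}, extended by zeros. Put
\[
\lambda_p=\mu\omega^{(b)}+(\omega^{(b)}\omega^{(b+1)})^{1/2},
\]
where $\omega^{(b+1)}=1$ if $b$ is the last block. Let $z_p$ agree with $z$ on the first $b$ blocks, and let its other entries be $\omega_j(Az)_j/\lambda_p$. These entries tend to zero, and \eqref{eq:quasi} holds.
\end{proof}

\begin{theorem}\label{thm:main}
Let a reaction network and a regular scaling be given, and put $(I,R)=(I_k,R_k)$.
\begin{enumerate}[(a)]
\item The scaling is robust at $u_*\in\R^n_{>0}$ if and only if $u_*$ is an attracting point of $Z$.
\item In a fixed neighborhood of such a point, and for all large $p$, system \eqref{eq:scaled} has a locally invariant, exponentially attracting Lipschitz manifold of dimension $n-k$. It lies at distance $O(1/\omega_k)$ from the variety defined by $h_i(Cu)=0$, $i\in I$.
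\item Let $\bar u\colon[0,T]\to Z$ be a solution of the limit system that consists of attracting points. Then there are $K,\alpha,\delta>0$ such that the following holds for all large $p$. Every solution $x=Cu$ of \eqref{eq:ode} with $\norm{u(0)-\bar u(0)}\le\delta$ exists on $[0,T]$, and the reduced system of $(I,R)$ has a solution $\widetilde x$ with $\widetilde x(0)-x(0)\in S_R$ and
\[
\frac{|x_i(t)-\widetilde x_i(t)|}{c_i}\le K\Big(\frac1{\omega_k}+e^{-\alpha\omega_kt}\Big),\qquad0\le t\le T,\quad1\le i\le n .
\]
If $u(0)\to\bar u(0)$, then $C^{-1}\widetilde x\to\bar u$ uniformly.
\end{enumerate}
\end{theorem}

\begin{proof}
Constants in this proof are independent of $p$. By Lemma \ref{lem:alt} and \eqref{eq:lip}, every compact set of attracting points has a neighborhood on which $\chi(D_fg,\Omega_k)$ is bounded, uniformly for large $p$. In particular, $(D_fg)^{-1}$ is bounded there. Write $v_*=(f_*,s_*)=\bar P^{-1}u_*$.

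(b) By the implicit function theorem, $g$ has zeros that converge to $v_*$. Apply Lemma \ref{lem:mfd} and Proposition \ref{prop:nf}(b).

(c) Near the given solution, the reduced system is the restriction of
\[
\dot s=H,\qquad\dot f=-(D_fg)^{-1}(D_sg)H
\]
to the invariant set $g=0$. It is therefore a regular perturbation of \eqref{eq:limit}. For small $\delta$ and large $p$ it has a solution $\widetilde v$ on $[0,T]$ with $\widetilde s(0)=s(0)$ that stays close to $\bar P^{-1}\bar u$, and converges to it if $u(0)\to\bar u(0)$. Apply Lemma \ref{lem:track} to the curve $\widetilde v$, with $\zeta=0$ and $\eta\lesssim1/\omega_k$.

(a) Let $u_*$ be attracting. A factor $\diag(\rho)$ as in Definition \ref{def:robust} adds terms $\zeta$ with $\norm\zeta\lesssim\norm{\rho-\one}$ to \eqref{eq:sf}. Lemma \ref{lem:track} applies to the constant curve $v_*$ on $[0,t]$, with $\eta,a_0\lesssim D+o(1)$. This proves robustness.

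Conversely, assume robustness at $u_*$. Take $\rho=\one$, $u(0)=u_*$ and $t_p=\omega_k^{-1/2}$. Then $u\to u_*$ uniformly on $[0,t_p]$. For $j\le k$ we get
\[
o(1)=v_j(t_p)-v_j(0)=\omega_jt_p\,\big(\bar g_j(v_*)+o(1)\big).
\]
Since $\omega_jt_p\to\infty$, it follows that $u_*\in Z$.

Suppose that $u_*$ is not attracting, and take $\lambda_p,z_p$ as in \eqref{eq:quasi}. After multiplying $z_p$ by $i$ if necessary, $\re z\ne0$. We prescribe a growing solution and compute the perturbation that produces it. Fix a small $a>0$, now put $t_p=(\re\lambda_p)^{-1/2}$, and define on $[0,t_p]$
\[
f(t)=f_*+a\re\big(e^{\lambda_p(t-t_p)}z_p\big),\qquad\dot s=H(f,s),\quad s(0)=s_* .
\]
Then $f(0)\to f_*$, and $s\to s_*$ uniformly. By \eqref{eq:quasi} and Taylor's formula,
\[
\Omega_k^{-1}\dot f=A(f-f_*)+o(1),\qquad g(v)=A(f-f_*)+O(a^2)+o(1).
\]
Hence $\zeta:=\Omega_k^{-1}\dot f-g(v)=O(a^2)+o(1)$. The entries of $u=Pv$ stay away from zero, so we may define $\rho$ by
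\[
\diag(\rho)\,u^B=u^B+Q^+(\zeta,0).
\]
Then $\dot u=W\diag(\rho)u^B$ and $D\lesssim a^2+o(1)$. On the other hand, $u(t_p)-u_*\to a\bar P(\re z,0)$. Robustness gives $a\lesssim a^2$, which is false for small $a$.
\end{proof}

For the scaling \eqref{eq:tfpv}, $k$ is the rank of the subnetwork supported by $\widehat\k$, and there is a single block. A positive stationary point of this subnetwork is attracting exactly when its Jacobian has $k$ eigenvalues with negative real part. This is the TFPV condition for dimension $n-k$.

\begin{remark}
The form of the limit does not depend on robustness. If uniformly bounded solutions of \eqref{eq:scaled} converge pointwise on $(0,T]$, then integration of \eqref{eq:nf} shows that the limit satisfies \eqref{eq:limit} almost everywhere. Moreover, multiply the rate parameters by constants $\rho_r>0$. The first $k$ entries of $\bar Q\diag(\rho)u^B$ define a submersion in $(u,\rho)$. By Sard's theorem, for almost every $\rho$ the critical variety is empty or a manifold of dimension $n-k$. A larger positive critical manifold, as in \cite[Example 3.2]{fww}, thus requires an exact tuning of the rate parameters.
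\end{remark}

Qualitative features pass from the limit system to the network. In the next statement the first integrals $v_{d+1},\dots,v_n$ are kept fixed.

\begin{corollary}
A hyperbolic equilibrium or periodic orbit of the limit system that consists of attracting points persists in \eqref{eq:scaled} for all large $p$, with the same number of unstable directions.
\end{corollary}

\begin{proof}
Multiply the vector field by a number $\theta$ near $1$, regarded as an additional slow variable, and adjoin the variational equation. The enlarged system has the form \eqref{eq:sf}. Its fast Jacobian is block triangular with diagonal blocks $\theta D_fg$, so $\chi$ remains bounded. Apply Lemma \ref{lem:track} to solutions of the enlarged limit system. By linearity it suffices to consider small tangent vectors. We find that, for $t>0$ and $v$ near the orbit, the flow converges locally in $C^1$ with respect to $(t,v)$. Its limit is the projection onto $\bar g=0$ along $f$, followed by the flow of \eqref{eq:limit}.

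The implicit function theorem, applied to $(g,H)=0$ or to the periodicity equation with a phase condition, now gives the equilibrium or the periodic orbit. The eigenvalues of the linearized time-one map, respectively the Floquet multipliers, converge to those of the limit system together with $k$ zeros.
\end{proof}

\section{Complex-balancing and small parameters}\label{sec:cb}

In this section $\varphi$ is a circulation. Constants depend only on $G$, and not on $c$ or $\varphi$.

\subsection{Some properties of the Jacobian}

The Jacobian of \eqref{eq:scaled} at $u=\one$ is $-C^{-1}L$, where
\[
L=-N\Phi B^\top=-\sum_r\varphi_r\nu_ry_r^\top .
\]

\begin{lemma}\label{lem:res}
Let $\varphi$ be a circulation and $c\in\R^n_{>0}$.
\begin{enumerate}[(a)]
\item $L+L^\top=N\Phi N^\top$, and $|z^*Lz|\le2m\re z^*Lz$ for all $z\in\mathbb C^n$.
\item If $\re\lambda\ge0$ and $\lambda\ne0$, then $T=\lambda C+L$ is invertible, and
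\[
\norm{T^{-1}e_i}+\norm{e_i^\top T^{-1}}\lesssim\frac1{|\lambda|c_i},\qquad\norm{T^{-1}\nu_r}+\norm{\nu_r^\top T^{-1}}\lesssim\frac1{\varphi_r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first identity is the expansion of $\sum_r\varphi_r(y_r'y_r'^\top-y_ry_r^\top)=0$. Along a directed cycle with consecutive reactions $1,\dots,q$ one has $\sum_j\nu_j=0$, and therefore
\[
\sum_j\nu_jy_j^\top=\sum_j\nu_j(y_j-y_1)^\top=\sum_{l<j}\nu_j\nu_l^\top .
\]
Decomposing $\varphi$ into cycles, we obtain
\begin{equation}\label{eq:cyc}
L=-\sum_{r,r'}\gamma_{rr'}\,\nu_r\nu_{r'}^\top,\qquad0\le\gamma_{rr'}\le\min(\varphi_r,\varphi_{r'}).
\end{equation}
By the Cauchy-Schwarz inequality, $|z^*Lz|\le m\sum_r\varphi_r|\nu_r^\top z|^2=2m\re z^*Lz$.

(b) Give $e_i$ the weight $|\lambda|c_i$ and $\nu_r$ the weight $\varphi_r$. List these $n+m$ vectors as $q_1,q_2,\dots$, with weights $w_1\ge w_2\ge\cdots$. By \eqref{eq:cyc},
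\[
T=\sum_{j,l}t_{jl}\,q_jq_l^\top,\qquad|t_{jl}|\le\min(w_j,w_l).
\]
Since $\re\lambda\geq0$, we have $\re z^*Lz\le|z^*Tz|$. By (a), it follows that $|\lambda|\,z^*Cz\le(2m+1)|z^*Tz|$. Hence
\begin{equation}\label{eq:coer}
\sum_jw_j|q_j^\top z|^2\le(2m+3)\,|z^*Tz| .
\end{equation}

Select those $q_j$ that are not in the span of their predecessors. They are the columns of an invertible matrix $S$, for which there are finitely many possibilities. Let $\Lambda=\diag(\Lambda_1,\dots,\Lambda_n)$ contain their weights. Each vector $S^{-1}q_j$ is supported on indices $a$ with $\Lambda_a\ge w_j$. Thus the entries of $T'=S^{-1}TS^{-\top}$ satisfy $|T'_{ab}|\lesssim\min(\Lambda_a,\Lambda_b)$, and the matrices $\Lambda^{-1}T'$ and $T'\Lambda^{-1}$ are bounded.

Both have the same determinant as $\Lambda^{-1/2}T'\Lambda^{-1/2}$, whose singular values are at least $1/(2m+3)$ by \eqref{eq:coer}. By Cramer's rule, $T'^{-1}\Lambda$ and $\Lambda T'^{-1}$ are bounded. Now all factors in
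\[
w_jT^{-1}q_j=S^{-\top}\,(T'^{-1}\Lambda)\,(w_j\Lambda^{-1}S^{-1}q_j)
\]
are bounded. The same argument applies to $w_jq_j^\top T^{-1}$.
\end{proof}

\subsection{Time scales and error bounds}

With $\Delta_k$ from \eqref{eq:Delta}, define the dimensionless numbers
\[
\eps_k=\frac{\omega_{k+1}}{\omega_k}=\frac{\Delta_{k-1}\Delta_{k+1}}{\Delta_k^2},\qquad1\le k<d .
\]

\begin{theorem}\label{thm:cb}
For every weakly reversible network $G$ there are $K,\alpha,\delta>0$ such that the following hold for all $\k\in\R^m_{>0}$ and every complex-balanced equilibrium $c$ of \eqref{eq:ode}.
\begin{enumerate}[(a)]
\item The Jacobian at $c$ has exactly $d$ non-zero eigenvalues $-\mu_1,\dots,-\mu_d$. If they are ordered by decreasing modulus, then
\[
\omega_j/K\le\re\mu_j\le|\mu_j|\le K\omega_j,\qquad1\le j\le d .
\]
\item Assume $\eps_k\le\delta$. Let $x$ be a solution in the SCC of $c$ with $D:=\norm{C^{-1}x(0)-\one}\le\delta$. Then the reduced system of $(I_k,R_k)$ has a solution $\widetilde x$ on $[0,\infty)$ with $\widetilde x(0)-x(0)\in S_{R_k}$, such that
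\[
\frac{|x_i(t)-\widetilde x_i(t)|}{c_i}\le KD\,\big(\eps_k+e^{-\alpha\omega_kt}\big)\qquad\text{for all }t\ge0,\quad1\le i\le n .
\]
\item If $\eps_k\le\delta$, then the SCC contains a locally invariant Lipschitz manifold of dimension $d-k$, from which the solutions in (b) have distance at most $Ke^{-\alpha\omega_kt}$. It lies within $K\eps_k$ of the variety $h_i=0$, $i\in I_k$. Distances refer to the coordinates $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $Lz=\mu Cz$ with $z\ne0$, then $\mu=z^*Lz/z^*Cz$. Hence all eigenvalues of $C^{-1}L$ satisfy $|\mu|\le2m\re\mu$. Factor $\prod_j(\tau+\mu_j)$ into real linear and quadratic factors. Their coefficients are comparable to those obtained with $|\mu_j|$ in place of $\mu_j$. So the $j$-th elementary symmetric function $\sigma_j$ of the eigenvalues satisfies $\sigma_j\asymp|\mu_1\cdots\mu_j|$.

On the other hand, $\sigma_j=\sum_{|I|=j}\det L_{I,I}/\prod_{i\in I}c_i$. If the rows $I$ of $N$ are linearly dependent, then $\det L_{I,I}=0$. Otherwise $S=\frac12(N\Phi N^\top)_{I,I}$ is positive definite, and $S^{-1/2}L_{I,I}S^{-1/2}$ is the identity plus a real skew-symmetric matrix. Its determinant is positive, and by Lemma \ref{lem:res}(a) its eigenvalues have modulus between $1$ and $2m$. In both cases
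\[
\det L_{I,I}\asymp\sum_{|R|=j}(\det N_{I,R})^2\prod_{r\in R}\varphi_r
\]
by the Cauchy-Binet formula. Thus $\sigma_j\asymp\Delta_j$ for $j\le d$, and $\sigma_j=0$ for $j>d$. The assertion follows from Proposition \ref{prop:nf}(c).

(b), (c) On the SCC write $u=\one+P_dz$. Then
\[
\dot z=\Omega_dF(z),\qquad F(z)=Q(\one+P_dz)^B,\qquad F(0)=0 .
\]
Put $J=DF(0)=QB^\top P_d$. We first show that
\begin{equation}\label{eq:chiJ}
\chi(J,\Omega_d)\lesssim1 .
\end{equation}
Multiplying the equation $(\lambda\Omega_d^{-1}-J)z=\zeta$ by $CP_d\Omega_d$ gives $(\lambda C+L)P_dz=N\Phi Q^+\zeta$. For $\re\lambda\geq 0$ and $\lambda\ne0$, Lemma \ref{lem:res}(b) yields $\norm z\lesssim\norm\zeta$. The case $\lambda=0$ follows by continuity.

Next we pass to the fast part. Write
\[
J=\begin{pmatrix}A&J_{12}\\J_{21}&J_{22}\end{pmatrix},\qquad\Omega_d=\diag(\Omega_k,\Omega').
\]
Given $f\in\mathbb C^k$ and $\re\lambda\ge0$, put $\lambda'=\lambda+(\omega_k\omega_{k+1})^{1/2}$ and $z=(f,\Omega'J_{21}f/\lambda')$. The matrices $\Omega'/\lambda'$ and $(\lambda'-\lambda)\Omega_k^{-1}$ have norm at most $\eps_k^{1/2}$. Hence
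\[
(\lambda'\Omega_d^{-1}-J)z=\big((\lambda\Omega_k^{-1}-A)f,\,0\big)+O(\eps_k^{1/2}\norm f).
\]
By \eqref{eq:chiJ}, $\norm f\lesssim\norm{(\lambda\Omega_k^{-1}-A)f}+\eps_k^{1/2}\norm f$. For small $\delta$ we conclude that $\chi(A,\Omega_k)\lesssim1$.

Choose the unit of time so that $\omega_{k+1}=1$. The system for $z=(f,s)$ then has the form \eqref{eq:sf} with $\eps=\eps_k$ and with $M$ depending only on $G$. Lemma \ref{lem:mfd} provides $\Psi_0$ and the invariant manifold. Let $\widetilde z=(\Psi_0(\widetilde s),\widetilde s)$ be the solution of the reduced system with $\widetilde s(0)=s(0)$. As long as it stays near $0$, it satisfies $\norm{\dot{\widetilde z}}\lesssim\norm{\widetilde z}$ and
\[
\dot{\widetilde z}=\Omega_d\big(F(\widetilde z)+\zeta\big),\qquad\zeta=(\Omega_k^{-1}\dot{\widetilde f},0),\qquad\norm\zeta\lesssim\eps_k\norm{\widetilde z}.
\]
By \eqref{eq:chiJ}, Lemma \ref{lem:kernel} applies to the pair $(J,\Omega_d)$. Variation of constants shows that $Y=\max_{[0,t]}\norm{\widetilde z}$ satisfies $Y\lesssim D+Y^2+\eps_kY$, uniformly in $t$. For small $\delta$, continuity implies that $\widetilde z$ exists for all $t\geq0$ and $\norm{\widetilde z}\lesssim D$. The same argument gives $\norm z\lesssim D$. In particular $z$ stays in the ball of Lemma \ref{lem:mfd}, which proves (c).

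On $[0,1]$, the estimate in (b) follows from Lemma \ref{lem:track} for the curve $\widetilde z$, with $a_0\lesssim D$ and $\eta\lesssim\eps_kD$. In particular $w=z-\widetilde z$ satisfies $\norm{w(1)}\lesssim\eps_kD$. For $t\ge1$ we use $\dot w=\Omega_d(Jw+O(D\norm w)-\zeta)$ and Lemma \ref{lem:kernel} once more, to obtain
\[
\sup_{t\ge1}\norm w\lesssim\eps_kD+D\sup_{t\ge1}\norm w .
\]
For small $\delta$ the last term can be absorbed.
\end{proof}

By part (a), $\re\mu_{k+1}/\re\mu_k\asymp\eps_k$. In any singular perturbation that eliminates $k$ variables near $c$, this ratio tends to zero. Hence $\eps_k\to0$ is necessary as well as sufficient, however the rate parameters and the SCC degenerate. For weakly reversible networks of deficiency zero, the theorem covers all rate parameters and all SCCs that meet $\R^n_{>0}$.

\begin{remark}
For a reversible network, every system \eqref{eq:red} with $1\le k<d$ occurs. Let $0<\theta<1$. Put $c_i=\theta$ for $i\in I$, and $\varphi_r=1/\theta$ for the reactions in $R$ and their reverses. Let all other $c_i$ and $\varphi_r$ be $1$. With $\k_r=\varphi_r/c^{y_r}$, the point $c$ is complex-balanced. Now $\Delta_{k-1}=\theta^{2-2k}$, $\Delta_k=\theta^{-2k}$ and $\Delta_{k+1}\le\theta^{-2k}$, so $\eps_k\le\theta^2$. Up to the reversal of reactions, $(I,R)$ is the only maximizer in \eqref{eq:Delta}.
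\end{remark}

\begin{example}
The reversible Michaelis-Menten network
\[
X_1+X_2\ce{<=>[$\k_1$][$\k_{-1}$]}X_3\ce{<=>[$\k_2$][$\k_{-2}$]}X_4+X_2
\]
has $d=2$. The equilibrium fluxes of the two steps are $\varphi_1=\k_{-1}c_3$ and $\varphi_2=\k_2c_3$. With $e=\min(c_2,c_3)$,
\[
\Delta_1=\max\Big(\frac{\varphi_1}{\min(c_1,e)},\frac{\varphi_2}{\min(c_4,e)}\Big),\qquad\Delta_2=\frac{\varphi_1\varphi_2}{\min(c_1e,\,c_4e,\,c_1c_4)} .
\]
The single parameter $\eps_1=\Delta_2/\Delta_1^2$ governs all reductions to dimension one near equilibrium. For instance, if $e\le\min(c_1,c_4)$, then
\[
\eps_1=\frac{\min(c_2,c_3)}{\min(c_1,c_4)}\cdot\frac{\min(\k_{-1},\k_2)}{\max(\k_{-1},\k_2)} .
\]
The first factor is small when the enzyme is scarce, and the second is small in a partial equilibrium. Only their product needs to be small.
\end{example}

\section{Scalings, layers and deficiency}\label{sec:layers}

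We return to an arbitrary network with a regular scaling and $k\geq1$, and look for a graphical form of the condition in Theorem \ref{thm:main}.

\subsection{The layers of a scaling}

Give species $i$ the vector $e_i$ and the weight $c_i$, and give reaction $r$ the vector $\nu_r$ and the weight $\varphi_r$. Thus we compare amounts with turnovers in one unit of slow time. Sort species and reactions together into \emph{levels} $E_1,\dots,E_q$ by decreasing order of magnitude of their weights. Let $w_l$ be the weight of one member of $E_l$. For members of $E_l$, let $\bar c_i$ and $\bar\varphi_r$ be the positive limits of $c_i/w_l$ and $\varphi_r/w_l$.

Let $V_l$ be spanned by the vectors of the first $l$ levels, and put
\[
U_l=V_{l-1}+\spn\{e_i\mid i\in E_l\}.
\]
Then $0=V_0\subseteq U_1\subseteq V_1\subseteq\dots\subseteq U_q\subseteq V_q=\R^n$.

\begin{definition}
The \emph{layer} $G_l$ is the digraph whose edges are the reactions $r\in E_l$ with $\nu_r\notin U_l$, and whose nodes are the classes of their complexes modulo $U_l$. Its \emph{deficiency} is the number of nodes, minus the number of connected components, minus $\dim V_l/U_l$.
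\end{definition}

In chemical terms, one takes the reactions of one order of magnitude, deletes the species that are abundant on this scale, and identifies complexes that differ by reactions with larger fluxes. An empty layer counts as weakly reversible and has deficiency zero.

\begin{lemma}\label{lem:levels}
The limit system is equivalent to
\begin{equation}\label{eq:levels}
\sum_{i\in E_l}\bar c_i\dot u_ie_i-\sum_{r\in E_l}\bar\varphi_ru^{y_r}\nu_r\in V_{l-1},\qquad1\le l\le q .
\end{equation}
Moreover $k=\sum_l\dim V_l/U_l$, and $Z$ consists of all $u\in\R^n_{>0}$ with $\sum_{r\in E_l}\bar\varphi_ru^{y_r}\nu_r\in U_l$ for every $l$.
\end{lemma}

\begin{proof}
We compute the limit of the subspaces $\{(a,\xi)\in\R^n\times\R^m\mid Ca=N\Phi\xi\}$ in two ways. We use that kernels converge when matrices converge to a matrix of full row rank.

First, take the equations \eqref{eq:nf} with $(a,\xi)$ in place of $(\dot u,u^B)$, and divide the $j$-th by $\omega_j$ for $j\le k$. They converge to the $n$ independent linear equations underlying \eqref{eq:limit}.

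Second, choose for each $l$ linear forms on $\R^n$ that vanish on $V_{l-1}$ and induce a basis of $(V_l/V_{l-1})^*$. Apply them to $(Ca-N\Phi\xi)/w_l=0$. The resulting $n$ equations converge to those underlying \eqref{eq:levels}. These are independent, because different levels involve different variables and the vectors of $E_l$ span $V_l/V_{l-1}$.

Hence both limits define the same subspace. Its projection to $\R^m$ is given by $k$ independent equations in the first description, and by the conditions $\sum_{r\in E_l}\bar\varphi_r\xi_r\nu_r\in U_l$ in the second. This proves the remaining assertions.
\end{proof}

\subsection{A deficiency zero theorem for scalings}

\begin{theorem}\label{thm:layers}
Let a reaction network and a regular scaling be given.
\begin{enumerate}[(a)]
\item Let $u_*\in\R^n_{>0}$ be such that the numbers $\bar\varphi_ru_*^{y_r}$ form a circulation on every layer. Then $u_*$ is an attracting point of $Z$.
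\item Assume that all layers have deficiency zero. Then the scaling is robust at some point if and only if all layers are weakly reversible. In this case $Z$ is diffeomorphic to $\R^{n-k}$, and all its points are attracting.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $l$, choose one complex in every class modulo $U_l$ that contains a complex. For $r\in E_l$, let $\widehat y_r$ and $\widehat y_r'$ be the representatives of $y_r$ and $y_r'$, and put $\widehat\nu_r=\widehat y_r'-\widehat y_r$. Then $y_r-\widehat y_r$ and $\nu_r-\widehat\nu_r$ lie in $U_l$, and $\widehat\nu_r=0$ unless $r$ is an edge of $G_l$.

(a) Put $\xi_r=\bar\varphi_ru_*^{y_r}$. By assumption $\sum_{r\in E_l}\xi_r\widehat\nu_r=0$, so $u_*\in Z$ by Lemma \ref{lem:levels}. Suppose that $u_*$ is not attracting, and take $\lambda=\lambda_p$ and $z_p$ as in \eqref{eq:quasi}. Let $J$ be the Jacobian of \eqref{eq:scaled} at $u_*$. We compare
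\begin{align*}
T&:=C(\lambda-J)\diag(u_*)=\lambda C\diag(u_*)-\sum_l\sum_{r\in E_l}w_l\,(\xi_r+o(1))\,\nu_ry_r^\top,\\
\widehat T&:=\lambda C\diag(u_*)-\sum_l\sum_{r\in E_l}w_l\,\xi_r\,\widehat\nu_r\widehat y_r^\top .
\end{align*}
The numbers $w_l\xi_r$ form a circulation on the network of all reactions $\widehat y_r\to\widehat y_r'$ with $\widehat\nu_r\neq0$. Hence Lemma \ref{lem:res}(b) applies to $\widehat T$.

By induction on $l$, the space $U_l$ is spanned by the $e_i$ of levels $\le l$ and the $\widehat\nu_r$ of levels $<l$. Adding the $\widehat\nu_r$ of level $l$ gives $V_l$. Since $|\lambda|\to\infty$, we obtain for fixed vectors $a$ that
\begin{equation}\label{eq:small}
w_l\widehat T^{-1}a\to0,\quad w_la^\top\widehat T^{-1}\to0\quad(a\in U_l),\qquad\quad w_l\widehat T^{-1}a=O(1)\quad(a\in V_l).
\end{equation}
Now $\nu_ry_r^\top-\widehat\nu_r\widehat y_r^\top=(\nu_r-\widehat\nu_r)y_r^\top+\widehat\nu_r(y_r-\widehat y_r)^\top$. By \eqref{eq:small},
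\[
\widehat T^{-1}T=\Id-\sum_lY_l+o(1),\qquad Y_l=\sum_{r\in E_l}w_l\,\xi_r\,\widehat T^{-1}\widehat\nu_r\,(y_r-\widehat y_r)^\top=O(1).
\]
The matrix $Y=\sum_lY_l$ need not be small, but it is nilpotent in the limit. Indeed, every term of $Y_lY_j$ contains a scalar factor $w_j(y_r-\widehat y_r)^\top\widehat T^{-1}\widehat\nu_{r'}$ with $r\in E_l$, and its other factors are bounded. For $j\ge l$, this scalar tends to zero by \eqref{eq:small}. Any product of $q+1$ of the $Y_l$ contains two such neighbors, so $Y^{q+1}\to0$. Thus $(\Id+Y+\dots+Y^q)\widehat T^{-1}T\to\Id$. For large $p$, therefore, $T$ is invertible and $T^{-1}\widehat T$ is bounded. With Lemma \ref{lem:res}(b) and \eqref{eq:small}, this gives
\begin{equation}\label{eq:Tbound}
T^{-1}C\to0,\qquad T^{-1}N\Phi=O(1).
\end{equation}

Consider $a_p=P(z_p,0)$, which converges to $\bar P(z,0)\ne0$. By \eqref{eq:nf} and \eqref{eq:quasi}, the first $k$ entries of $P^{-1}(\lambda-J)a_p$ form a vector $\Omega_k\zeta$ with $\zeta\to0$, and the other entries are bounded. Hence $(\lambda-J)a_p=WQ^+(\zeta,0)+b_p$ with bounded $b_p$. Then \eqref{eq:Tbound} yields
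\[
a_p=\diag(u_*)\,T^{-1}\big(N\Phi Q^+(\zeta,0)+Cb_p\big)\to0,
\]
a contradiction.

(b) Choose a root in each connected component of $G_l$. The differences between the other nodes and their roots span $V_l/U_l$. Since the deficiency is zero, they form a basis. The coordinates of $\sum_{r\in E_l}\bar\varphi_ru^{y_r}\nu_r$ in this basis are the net inflows at these nodes. By Lemma \ref{lem:levels}, $Z$ thus consists exactly of the points that satisfy the hypothesis of (a). By Theorem \ref{thm:main}(a), these are the points at which the scaling is robust. If there is one, then all layers carry circulations and are weakly reversible.

Conversely, let all layers be weakly reversible. Identify $u\in\R^n_{>0}$ with the linear form $\pi(a)=a^\top\log u$, and construct $\pi$ successively on $U_1,V_1,U_2,\dots$. For $r\in E_l$,
\[
\bar\varphi_ru^{y_r}=\big(\bar\varphi_re^{\pi(y_r-\widehat y_r)}\big)\,e^{\pi(\widehat y_r)},
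\]
and the first factor depends only on $\pi|_{U_l}$. By Subsection \ref{sec:crn}, these numbers form a circulation if and only if $\pi$ takes certain prescribed values on the differences between nodes and roots. The values depend smoothly on $\pi|_{U_l}$. So $\pi$ has exactly one admissible extension from $U_l$ to $V_l$, whereas its extension from $V_{l-1}$ to $U_l$ is free. This represents $\log Z$ as a smooth graph over $\sum_l\dim U_l/V_{l-1}=n-k$ free coordinates.
\end{proof}

The hypothesis in (b) involves only the order of the levels, and not the constants $\bar c_i$ and $\bar\varphi_r$ or the sizes of the gaps between levels. When the layers are weakly reversible of deficiency zero, Theorem \ref{thm:main}(c) applies to every positive solution of the limit system. For the scaling \eqref{eq:tfpv}, the only non-empty layer is the subnetwork supported by $\widehat\k$, and we recover the TFPVs of \cite[Theorems 3.11 and 3.12]{fww}.

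\begin{example}
The futile cycle
\[
X_1+X_3\ce{<=>}X_5\ce{->}X_1+X_4,\qquad X_2+X_4\ce{<=>}X_6\ce{->}X_2+X_3
\]
is not weakly reversible. Consider a partial scaling in which the kinase $X_1$ is abundant and binds rapidly, while the phosphatase $X_2$ is scarce. The first level consists of the reactions $X_1+X_3\ce{<=>}X_5$. The second consists of the other four reactions and $X_1,X_3,X_4,X_5$. The species $X_2$ and $X_6$ lie below, in any order. The non-empty layers are
\[
X_1+X_3\ce{<=>}X_5\qquad\text{and}\qquad X_2\ce{<=>}X_6,
\]
the latter with a double edge. Both are weakly reversible of deficiency zero. Hence the reduction with $k=2$ is valid along all of $Z$, regardless of the relative speed of the two fast processes.
\end{example}

\begin{example}
The classical mechanism for the formation of hydrogen bromide is
\begin{gather*}
X_2\ce{<=>[$\k_1$][$\k_2$]}2X_4,\qquad X_1+X_4\ce{<=>[$\k_3$][$\k_5$]}X_3+X_5,\qquad X_2+X_5\ce{->[$\k_4$]}X_3+X_4,
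\end{gather*}
where $X_1,\dots,X_5$ are \ce{H2}, \ce{Br2}, \ce{HBr}, \ce{Br} and \ce{H}. Here the radicals enter non-linearly. Let the first level consist of $X_1,X_2,X_3$ and the reactions $3,4,5$, and the second of the reactions $1,2$. Let the radicals lie below. The non-empty layers are $X_4\ce{<=>}X_5$, with a double edge, and $0\ce{<=>}2X_4$. So Theorem \ref{thm:layers}(b) applies. In the original variables, \eqref{eq:levels} becomes the familiar rate law
\[
\dot x_3=\frac{2\k_3\k_4(\k_1/\k_2)^{1/2}\,x_1x_2^{3/2}}{\k_4x_2+\k_5x_3},
\]
which is thus justified without computing a Jacobian.
\end{example}

\subsection{Limits of the results: An outlook}

The neighborhood in Theorem \ref{thm:cb} cannot be enlarged at will, and the hypothesis of Theorem \ref{thm:layers}(b) cannot be imposed on $G$ instead of its layers.

\begin{example}
The network $X_1+2X_3\ce{<=>}3X_3$, $X_3\ce{<=>}X_2$ is reversible of deficiency zero. Let $c_1$, $c_2$ and all fluxes be $1$, and let $c_3\to0$. Then $c$ is complex-balanced and $\eps_1=c_3$. The only non-empty layer is $2X_3\ce{<=>}3X_3$, $X_3\ce{<=>}0$, which has deficiency one. The critical variety is given by
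\[
u_1u_3^2-u_3^3-u_3+u_2=0 .
\]
It is attracting near $u=\one$. But for suitable positive $u_1,u_2$ the cubic has three distinct positive roots, and the middle one is repelling.
\end{example}

Two matters are not settled here. We have not described initial transients that start far from the critical manifold. Moreover, our classification concerns positive relative concentrations, so a solution that passes through several orders of magnitude must be followed through several scalings. Proposition \ref{prop:nf} supplies coordinates for each of them. Error bounds that remain valid across the transitions would be the natural next step.

\end{document}
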